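\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dom}{dom}
\newcommand{\BD}{\overline{\mathrm{BD}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rb}{\overline{\R^{d}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}_{\infty}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hb}{\widehat{\beta}}
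\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Multifractal accumulation sets for infinite systems]{Higher-dimensional multifractal accumulation sets for conformal infinite graph directed Markov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multifractal formalism, divergence points, packing dimension, conformal graph directed Markov systems.}
\subjclass{37C45, 28A80, 11K55}

\begin{abstract}
We sort the points of the limit set of a finitely irreducible conformal graph directed Markov system by the accumulation set of a vector-valued quotient of Birkhoff sums. We determine which accumulation sets occur and give a minimum cut formula for the Hausdorff dimension of every class and of every union of classes. For bounded accumulation sets we also find the packing dimension. The system need not be regular and the potential need not be bounded. In contrast to the finite alphabet case, disconnected sets occur, the dimension of a class can be smaller than the infimum of the spectrum over its accumulation set, and a level set can have different Hausdorff and packing dimensions.
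\end{abstract}

\maketitle

\section{Introduction and statements of main results}

Let $\Phi=(\phi_{e}:X_{t(e)}\to X_{i(e)})_{e\in E}$ be a conformal graph directed Markov system in $\R^{D}$ in the sense of \cite{MU}, with finite vertex set $V$, countable alphabet $E$ and incidence matrix $A$. Our only standing assumption on $\Phi$ is finite irreducibility; the definitions are recalled in Section \ref{sec:gdms}. We write $\sigma$ for the shift on the space $E_{A}^{\infty}$ of admissible sequences, $\pi$ for the coding map, $\Lambda$ for the limit set, and
\[
I(\omega):=-\log|\phi'_{\omega_{1}}(\pi(\sigma\omega))|
\]
for the geometric potential. Fix a H\"older continuous, possibly unbounded, function $J:E_{A}^{\infty}\to\R^{d}$, and let $S_{n}$ denote Birkhoff sums. Hausdorff, packing and upper box dimension are denoted by $\HD$, $\PD$ and $\BD$. \emph{The empty set is given dimension $-\infty$}, and $\sup\emptyset=\log0=-\infty$.

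Kesseb\"ohmer and Urba\'nski \cite{KU} studied the level sets
\[
\F_{\alpha}(v):=\Bigl\{\pi(\omega):i(\omega_{1})=v,\ \lim_{n\to\infty}\frac{S_{n}J(\omega)}{S_{n}I(\omega)}=\alpha\Bigr\},\qquad\alpha\in\R^{d},\ v\in V,
\]
and the set $K$ of those $\alpha$ for which they are non-empty. They assumed that $\Phi$ is co-finitely regular, that $J$ is bounded, and that the components of $J$ are cohomologically independent. They proved that $\HD(\F_{\alpha}(v))$ is the Legendre transform $\hb(\alpha)$ of the free energy $\beta$ for $\alpha\in M:=\nabla\beta(\R^{d})$, and for all $\alpha\in K$ provided that $0\in M$. We remove these four hypotheses, extend the description from convergent orbits to all orbits, and treat packing dimension as well.

Let $\Rb$ be the compactification of $\R^{d}$ by one point $x_{\infty}$ for each unit vector $x$, so that $\alpha_{n}\to x_{\infty}$ means $|\alpha_{n}|\to\infty$ and $\alpha_{n}/|\alpha_{n}|\to x$. Let $\A(\omega)\subset\Rb$ be the set of accumulation points of $S_{n}J(\omega)/S_{n}I(\omega)$. For a family $\CC$ of non-empty closed subsets of $\Rb$ put
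\[
\F_{\CC}(v):=\{\pi(\omega):i(\omega_{1})=v,\ \A(\omega)\in\CC\}.
\]
We write $\F_{C}(v)$ if $\CC=\{C\}$. These sets cover $\Lambda$, and $C=\{\alpha\}$ gives $\F_{\alpha}(v)$.

For an admissible word $w$ of length $n$ let $I_{w}$ and $J_{w}$ be the values of $S_{n}I$ and $S_{n}J$ at a fixed sequence beginning with $w$. Define
\begin{gather*}
\beta(t):=\inf\Bigl\{b\in\R:\sum_{w}\exp(\langle t,J_{w}\rangle-bI_{w})<\infty\Bigr\}\in(-\infty,\infty],\\
\hb(\alpha):=\inf_{t\in\R^{d}}(\beta(t)-\langle t,\alpha\rangle).
\end{gather*}
In the setting of \cite{KU}, the root test shows that $\beta(t)$ is the number $b$ for which $\langle t,J\rangle-bI$ has pressure zero, so this is the same function as there.

If $E$ is infinite, a single letter can move the quotient by a definite amount, however long the word before it. For $a,b\in\R^{d}$ and $\epsilon,T>0$ let
\[
E(a,b,\epsilon,T):=\Bigl\{e\in E:\Bigl|\frac{Ta+J_{e}}{T+I_{e}}-b\Bigr|<\epsilon\Bigr\}.
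\]
These are the letters which take the quotient from $a$ to a point near $b$ when appended to a word $w$ with $I_{w}=T$. Let $Y(a,b,\epsilon,T)$ be the union of the sets $X_{e}:=\phi_{e}(X_{t(e)})$ over these letters. With $\Hc^{s}$ denoting $s$-dimensional Hausdorff content, put
\begin{gather*}
\kappa_{s}(a,b):=\lim_{\epsilon\to0}\liminf_{T\to\infty}-\frac{1}{T}\log\Hc^{s}(Y(a,b,\epsilon,T))\in[0,\infty],\\
h(a,b):=\sup\{s\geq0:s+\kappa_{s}(a,b)\leq\hb(a)\}.
\end{gather*}
If $a$ or $b$ lies at infinity, $h(a,b)$ is defined as the upper limit of $h(a',b')$ as $(a',b')\in\R^{d}\times\R^{d}$ tends to $(a,b)$. Finally, for a non-empty closed set $C\subset\Rb$ let
\begin{equation}\label{eq:H}
H(C):=\inf_{C_{1}\cup C_{2}=C}\ \sup_{a\in C_{1},\,b\in C_{2}}h(a,b),
\end{equation}
where $C_{1},C_{2}$ are non-empty and closed, but not necessarily disjoint. Our first theorem identifies the sets which are \emph{attained}, that is, which equal $\A(\omega)$ for some $\omega$.

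\begin{thm}\label{thm:values}
For every $v\in V$ and every non-empty closed $C\subset\Rb$ we have $\F_{C}(v)\neq\emptyset$ if and only if $H(C)\geq0$. In particular, $K=\{\hb\geq0\}=\{\hb>-\infty\}$, and this set is closed and convex.
\end{thm}

The second theorem is our main result.

\begin{thm}\label{thm:HD}
For every $v\in V$ and every family $\CC$ of non-empty closed subsets of $\Rb$,
\[
\HD(\F_{\CC}(v))=\sup_{C\in\CC}H(C).
\]
If $C\subset\R^{d}$ is compact and connected, then $H(C)=\inf_{C}\hb$. In particular, $\HD(\F_{\alpha}(v))=\hb(\alpha)$ for all $\alpha\in\R^{d}$.
\end{thm}

For the packing dimension fix points $x_{e}\in X_{e}$. Let $N(a,b,\epsilon,T,\tau)$ be the least number of sets of diameter at most $\e^{-\tau}$ covering $\{x_{e}:e\in E(a,b,\epsilon,T)\}$. For $a,b\in K$ put
\[
p(a,b):=\lim_{\epsilon\to0}\limsup_{T\to\infty}\ \sup_{\tau\geq0}\frac{T\hb(a)+\log N(a,b,\epsilon,T,\tau)}{T+\tau}.
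\]

\begin{thm}\label{thm:PD}
For every $v\in V$ and every family $\CC$ of attained compact subsets of $\R^{d}$,
\[
\PD(\F_{\CC}(v))=\sup_{C\in\CC}\ \sup_{a,b\in C}p(a,b).
\]
In particular, for $\alpha\in K$,
\begin{equation}\label{eq:PDlevel}
\PD(\F_{\alpha}(v))=\max\Bigl\{\hb(\alpha),\ \lim_{\epsilon\to0}\BD\{x_{e}:|J_{e}/I_{e}-\alpha|<\epsilon\}\Bigr\}.
\end{equation}
If an attained set $C$ contains a point at infinity, then $\PD(\F_{C}(v))\geq\HD(\Lambda)$.
\end{thm}

\begin{rem*}
We do not determine $\PD(\F_{C}(v))$ when $C$ contains a point at infinity and also $\PD(\Lambda)>\HD(\Lambda)$. This case cannot arise if $|J|/I$ is bounded.
\end{rem*}

For bounded $J$, as in \cite{KU}, the geometry enters the Hausdorff dimension only through the function
\[
\kappa(s):=\liminf_{\ell\to\infty}-\frac{1}{\ell}\log\Hc^{s}\Bigl(\bigcup_{I_{e}\geq\ell}X_{e}\Bigr),\qquad0\leq s\leq D,
\]
which does not depend on $J$. Let $L$ be the set of quotients $\int J\,d\mu/\int I\,d\mu$, where $\mu$ runs through the shift invariant probability measures.

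\begin{thm}\label{thm:bounded}
Suppose that $E$ is infinite and $J$ is bounded.
\begin{itemize}
\item[(i)] The set $K$ is compact, contains $0$, and equals $\overline{L}$.
\item[(ii)] For distinct $a,b\in K$ we have $h(a,b)=-\infty$ unless $b=ra$ with $0\leq r<1$, and then
\[
h(a,ra)=\sup\bigl\{s\in[0,\hb(a)]:(1-r)\kappa(s)\leq r(\hb(a)-s)\bigr\}.
\]
\item[(iii)] A non-empty closed set $C$ is attained if and only if $C\subset K$ and, whenever $C$ is the disjoint union of non-empty closed sets $C_{1}$ and $C_{2}$, some segment $[0,a]$ with $a\in C_{1}$ meets $C_{2}$. For $d=1$ only intervals are attained.
\item[(iv)] We have $\PD(\F_{\alpha}(v))=\hb(\alpha)$ for $\alpha\neq0$, while
\[
\PD(\F_{0}(v))=\max\bigl\{\hb(0),\BD\{x_{e}:e\in E\}\bigr\}.
\]
\end{itemize}
\end{thm}

For bounded $J$, disconnected accumulation sets are thus a higher-dimensional phenomenon. They already appear in the example of \cite{KU}.

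\begin{example*}
(a) Let $\phi_{n}(x)=1/(n+x)$, $n\in\N$, on $[0,1]$. Let $J_{1}(\omega)=(-1)^{\omega_{1}+1}$, and let $J_{2}(\omega)\in\{0,\pm1\}$ be congruent to $\omega_{1}$ modulo $3$. Since $X_{n}=[1/(n+1),1/n]$ and $I_{n}=2\log n+O(1)$, we have $\kappa(s)=s/2$ and
\[
h(a,ra)=\frac{2r}{1+r}\,\hb(a).
\]
Let $C\subset K$ consist of a circle with centre $a\neq0$ and radius $\lambda|a|$, $0<\lambda<1$, together with its centre. This disconnected set is attained: an orbit can jump from $(1+\lambda)a$ to $a$, and from $a$ to $(1-\lambda)a$. We obtain
\[
\HD(\F_{C}(v))=\min\Bigl\{\inf_{C}\hb,\ \frac{2}{2+\lambda}\hb((1+\lambda)a),\ \frac{2-2\lambda}{2-\lambda}\hb(a)\Bigr\}.
\]
Take $a=\nabla\beta(0)$, the quotient of the Gauss measure. It is non-zero because odd digits are more frequent than even ones. The Hessian of $\beta$ is positive definite \cite{KU}, so $\hb$ is smooth near $a$, where it has its maximum $1$. Hence, as $\lambda\to0$,
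\[
\inf_{C}\hb=1-O(\lambda^{2}),\qquad\text{but}\qquad\HD(\F_{C}(v))=1-\lambda/2+O(\lambda^{2}).
\]

(b) Consider similarities of $[0,1]$, of which $2^{n}$ have ratio $4^{-n}/2$ for each $n\geq0$, numbered in order of decreasing ratio. If their images lie side by side in this order, then $\kappa(s)=s/2$ again. If their images are the closed gaps of the middle-half Cantor set, then $\kappa(s)=\max\{s-1/2,0\}$. Indeed, $2^{n}$ intervals of length $4^{-n}$ cover the gaps of generation at least $n$, and normalised length on the gaps of generation $n$ gives mass $O(\min\{\rho^{1/2},2^{n}\rho\})$ to an interval of length $\rho$. For the second system we get $h(a,ra)=\min\{\hb(a),r\hb(a)+(1-r)/2\}$. With $J$ and $C$ chosen as in (a) and $\lambda$ small, $\HD(\F_{C}(v))$ is strictly larger for the second system than for the first. So this dimension is not determined by the potentials $I$ and $J$.

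(c) The system $\phi_{n}(x)=1/(n+1)+10^{-n}x$, $n\in\N$, is co-finitely regular, and $\HD(\Lambda)=\log2/\log10<1/3$. For every bounded $J$ we have $\PD(\F_{0}(v))=1/2$, whereas $\HD(\F_{0}(v))$ and the packing dimensions of all other level sets are below $1/3$.
\end{example*}

For finite alphabets the higher-dimensional formalism is developed in \cite{BSS}. In that case only continua are attained, and our formulae reduce to $\HD(\F_{C}(v))=\inf_{C}\hb$ and $\PD(\F_{C}(v))=\sup_{C}\hb$. The first goes back to Olsen and Winter \cite{OW,Ol03}, and the second to Baek, Olsen and Snigireva \cite{BOS,Ol08}.

For infinite alphabets the closest results after \cite{KU} concern the Hausdorff dimension of level sets. Jaerisch and Kesseb\"ohmer \cite{JK} dropped regularity and boundedness for iterated function systems, with $d=1$ and $\alpha$ in an open interval; the definition of $\beta$ as an infimum follows them. Iommi and Jordan \cite{IJ} proved a variational formula for scalar quotients with more general denominators, for interval maps and interior values of $\alpha$. Fan, Jordan, Liao and Rams \cite{FJLR} and Jaerisch and Takahasi \cite{JT} treated vectors of Birkhoff averages $S_{n}J/n$. The level set case of Theorem \ref{thm:HD} is close in spirit to these papers. To our knowledge the classification of attained sets, formula (\ref{eq:H}) and Theorem \ref{thm:PD} are new for infinite alphabets. The second term in (\ref{eq:PDlevel}) is the multifractal counterpart of a term in the formula of Mauldin and Urba\'nski for $\PD(\Lambda)$ \cite{MU99}.

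Formula (\ref{eq:H}) has the following meaning. An orbit with accumulation set $C$ must pass from $C_{1}$ to $C_{2}$ infinitely often, and repeated jumps from $a$ to $b$ limit the dimension to $h(a,b)$. Between two jumps the orbit may rest for as long as we please, so the losses do not add up. Resting is done by the usual concatenation of long blocks. The difficulty is that the letters which realise a jump can have very different sizes and arbitrary positions. We handle this by building a single point that escapes a given cover, guided by a potential like that of the potential game in \cite{FSU}. The use of Hausdorff content for limsup sets appears in \cite{KR}, and dimension losses of the form found in (a) are familiar from heterogeneous ubiquity \cite{BS}.

\section{Conformal Graph Directed Markov Systems}\label{sec:gdms}

The data of a graph directed Markov system are a finite set $V$, a countable set $E$, maps $i,t:E\to V$, a matrix $A:E\times E\to\{0,1\}$ with $A_{ee'}=1$ only if $t(e)=i(e')$, compact sets $X_{v}$, and injections $\phi_{e}:X_{t(e)}\to X_{i(e)}$ with a common Lipschitz constant less than $1$. We take $i$ to be onto and the $X_{v}$ to be disjoint. A word is admissible if $A_{ee'}=1$ for all consecutive letters $e,e'$. From now on all words are admissible. For $w=w_{1}\dots w_{n}$ put $t(w):=t(w_{n})$, $\phi_{w}:=\phi_{w_{1}}\circ\dots\circ\phi_{w_{n}}$ and $X_{w}:=\phi_{w}(X_{t(w)})$. Then $\pi(\omega)$ is the only point of $\bigcap_{n}X_{\omega|_{n}}$. Two words are \emph{incomparable} if neither is a prefix of the other.

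\begin{defn}
The system is \emph{finitely irreducible} if any two letters can be joined by a word from a fixed finite set. It is \emph{conformal} if the following hold.
\begin{itemize}
\item[(a)] Each $X_{v}\subset\R^{D}$ is non-empty, connected, and the closure of its interior.
\item[(b)] The sets $\phi_{e}(\Int X_{t(e)})$, $e\in E$, are pairwise disjoint.
\item[(c)] There are open connected sets $W_{v}\supset X_{v}$ such that each $\phi_{e}$ extends to a conformal $C^{1}$ diffeomorphism of $W_{t(e)}$ into $W_{i(e)}$.
\item[(d)] Each point of $X_{v}$ is the vertex of an open cone in $\Int X_{v}$ of fixed angle and altitude.
\item[(e)] The functions $|\phi_{e}'|/\inf|\phi_{e}'|$ are H\"older continuous, uniformly in $e$.
\end{itemize}
\end{defn}

A function on $E_{A}^{\infty}$ is H\"older continuous if its oscillation on cylinders of length $n\geq1$ is bounded by a geometrically decreasing sequence. Put
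\[
Z_{w}:=(I_{w},J_{w})\in\R^{1+d},\qquad q_{w}:=J_{w}/I_{w},
\]
with $Z_{w}=0$ for the empty word. We use the following standard distortion estimates \cite[Lemma 2.3.1 and Section 4.1]{MU}. The potential $I$ is H\"older continuous, $\chi:=\inf I>0$, and there are constants $c_{0},c$ such that
\begin{gather}
|(S_{n}I(\omega),S_{n}J(\omega))-Z_{\omega|_{n}}|\leq c_{0},\qquad|Z_{uw}-Z_{u}-Z_{w}|\leq c_{0},\label{eq:add}\\
c^{-1}\e^{-I_{w}}|x-y|\leq|\phi_{w}(x)-\phi_{w}(y)|\leq c\,\e^{-I_{w}}|x-y|\qquad(x,y\in X_{t(w)}).\label{eq:bilip}
\end{gather}
Below, $c$ denotes a constant which may change from line to line and depends only on $\Phi$, $J$ and the exponent $s$ in use. By (\ref{eq:add}), $\A(\omega)$ is the set of accumulation points of $(q_{\omega|_{n}})$.

The content $\Hc^{s}(Y)$ is the infimum of $\sum(\diam S_{i})^{s}$ over all countable covers of $Y$ by non-empty sets $S_{i}$, where $0^{0}:=1$. Writing $\phi_{w}(Y)$ for $\phi_{w}(Y\cap X_{t(w)})$, we have $\Hc^{s}(\phi_{w}(Y))\leq c\,\e^{-sI_{w}}\Hc^{s}(Y)$. If $\sum_{n}\Hc^{s}(Y_{n})<\infty$, then the set of points lying in infinitely many $Y_{n}$ has Hausdorff dimension at most $s$, and is empty if $s=0$. We refer to this as the Borel--Cantelli lemma.

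\begin{lem}\label{lem:geom}
\begin{itemize}
\item[(i)] There is $c_{1}$ with the following property. If $\rho>0$ and $\diam S\leq\rho$, then a family of pairwise incomparable words $w$ with $\e^{-I_{w}}\geq\rho$ and $X_{w}\cap S\neq\emptyset$ has at most $c_{1}$ members.
\item[(ii)] We have $\sum_{w}\e^{-sI_{w}}<\infty$ for $s>D$. In particular, at most $c\,\e^{(D+1)T}$ words have $I_{w}\leq T$.
\item[(iii)] We have $\Hc^{s}(X_{e})\geq c^{-1}\e^{-sI_{e}}$ for $0\leq s\leq D$.
\end{itemize}
\end{lem}

\begin{proof}
These are the usual volume arguments. By (b), the sets $\phi_{w}(\Int X_{t(w)})$ are disjoint for incomparable words. In (i) choose $y\in X_{t(w)}$ with $\phi_{w}(y)\in S$. By (d) and (\ref{eq:bilip}), the image under $\phi_{w}$ of $\Int X_{t(w)}\cap B(y,\rho\e^{I_{w}})$ has volume at least $c^{-1}\rho^{D}$ and lies within $c\rho$ of $S$. This gives (i). Since $\phi_{w}(\Int X_{t(w)})$ has volume at least $c^{-1}\e^{-DI_{w}}$, we have $\sum_{|w|=n}\e^{-DI_{w}}\leq c$, and (ii) follows from $I_{w}\geq\chi|w|$. The same volume bound and the inequality $\sum\rho_{i}^{D}\leq(\sum\rho_{i}^{s})^{D/s}$ give (iii) for $s>0$. The case $s=0$ is trivial.
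\end{proof}

We identify $\alpha\in\R^{d}$ with the ray through $(1,\alpha)$ in $\R^{1+d}$, and $x_{\infty}$ with the ray through $(0,x)$. The angle $\angle$ between rays is then a metric for $\Rb$, and $q_{w}$ is the ray through $Z_{w}$.

\section{Higher-dimensional thermodynamic formalism}

Gibbs measures need not exist in our setting, so we work with finite sets of words. Fix a letter $e_{0}$. A \emph{loop} is a word $u$ beginning with $e_{0}$ such that $ue_{0}$ is admissible. Loops can be concatenated freely. By finite irreducibility there is a finite set $W$ of words such that every word $w$ extends to a loop
\[
\tilde{w}=\xi w\xi',\qquad\xi,\xi'\in W.
\]
We fix one such extension for each $w$. The map $w\mapsto\tilde{w}$ is boundedly many-to-one, and $|Z_{\tilde{w}}-Z_{w}|\leq c$. For $\alpha\in\R^{d}$ define
\[
f(\alpha):=\inf\Bigl\{s\in\R:\sum_{|q_{w}-\alpha|<\epsilon}\e^{-sI_{w}}<\infty\text{ for some }\epsilon>0\Bigr\}.
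\]
This function is upper semi-continuous. If some neighbourhood of $\alpha$ contains $q_{w}$ for only finitely many $w$, then $f(\alpha)=-\infty$; otherwise $0\leq f(\alpha)\leq D$. Thus $\dom f:=\{f>-\infty\}=\{f\geq0\}$ is closed, and it contains the limit quotient of every periodic sequence.

\begin{lem}\label{lem:blocks}
Let $a\in\dom f$ and $0<\eta<1$. For arbitrarily large $\ell$ there is a finite non-empty set $B$ of loops of equal length such that $\card B\geq\e^{(f(a)-\eta)\ell}$ and
\begin{equation}\label{eq:block}
|Z_{wu}-Z_{w}-\ell(1,a)|\leq\eta\ell
\end{equation}
whenever $u\in B$ and $wu$ is admissible, where $w$ may be empty.
\end{lem}

\begin{proof}
Put $s:=f(a)-\eta/2$. The sum of $\e^{-sI_{w}}$ over $|q_{w}-a|<\eta/2$ diverges, and by Lemma \ref{lem:geom}(ii) only finitely many words have $I_{w}$ in a given bounded interval. So for infinitely many $\ell\in\N$, at least $\ell^{-2}\e^{s\ell}$ of these words satisfy $\ell\leq I_{w}<\ell+1$. Their loops have length $O(\ell)$ and satisfy $|Z_{\tilde{w}}-\ell(1,a)|\leq\eta\ell/2+O(1)$. For large $\ell$ let $B$ consist of those of the most frequent length, and use (\ref{eq:add}).
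\end{proof}

\begin{prop}\label{prop:legendre}
The function $f$ is concave, $\beta(t)=\sup_{\alpha}(f(\alpha)+\langle t,\alpha\rangle)$ for all $t\in\R^{d}$, and $f=\hb$.
\end{prop}

\begin{proof}
Let $a,a'\in\dom f$ and $0<\lambda<1$. Put $\alpha:=\lambda a+(1-\lambda)a'$ and $m:=\lambda f(a)+(1-\lambda)f(a')$. Take $(B,\ell)$ and $(B',\ell')$ from Lemma \ref{lem:blocks} for $a$ and $a'$. Concatenate $\lfloor\lambda T/\ell\rfloor$ words from $B$ and then $\lfloor(1-\lambda)T/\ell'\rfloor$ words from $B'$. For large $T$ this gives at least $\e^{(m-2\eta)T}$ words $w$ with $|Z_{w}-T(1,\alpha)|\leq2\eta T$. Given $s<m$ and $\epsilon>0$, and with $\eta$ small enough, these words satisfy $|q_{w}-\alpha|<\epsilon$ and the sum of $\e^{-sI_{w}}$ over them tends to infinity with $T$. So $f(\alpha)\geq m$.

If $|q_{w}-\alpha|<\epsilon$, then $\langle t,J_{w}\rangle$ differs from $\langle t,\alpha\rangle I_{w}$ by at most $\epsilon|t|I_{w}$. This gives $\beta(t)\geq f(\alpha)+\langle t,\alpha\rangle$. Conversely, let $b>\sup_{\alpha}(f(\alpha)+\langle t,\alpha\rangle)$ and give each word $w$ the weight $\exp(\langle t,J_{w}\rangle-bI_{w})$. By the same estimate and compactness, the words with $|q_{w}|\leq R$ have finite total weight for every $R$.

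Let $F$ be a finite set of loops of length $n$, with total weight $\Sigma$, and put $\gamma:=c_{0}(|t|+|b|)$. By (\ref{eq:add}), the $k$-fold concatenations of words from $F$ have total weight at least $(\e^{-\gamma}\Sigma)^{k}$, and their quotients are bounded independently of $k$. Hence $\Sigma\leq\e^{\gamma}$. So the loops of length $n$ have total weight at most $\e^{\gamma}$, and at most $\e^{\gamma-\delta\chi n}$ if $b$ is increased by $\delta>0$. Summing over $n$ and using the map $w\mapsto\tilde{w}$, we get $\beta(t)\leq b+\delta$.

Thus $\beta$ is the conjugate of the proper lower semi-continuous convex function $-f$. Such a function equals its biconjugate \cite[Theorem 12.2]{Ro}, so $f=\hb$.
\end{proof}

From now on we write $f$ for $\hb$. Covering $\Lambda$ by the sets $X_{w}$ shows that
\begin{equation}\label{eq:supf}
\HD(\Lambda)\leq\beta(0)=\sup f.
\end{equation}

\begin{lem}\label{lem:recession}
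If $I_{w_{n}}\to\infty$ and $q_{w_{n}}\to a\in\Rb$, then $a$ is a limit of quotients of periodic orbits, and so lies in the closure of $\dom f$ in $\Rb$. If $x_{\infty}$ lies in this closure, then $f(\alpha+tx)\geq f(\alpha)$ for all $\alpha\in\R^{d}$ and $t\geq0$.
\end{lem}

\begin{proof}
The limit quotient of the sequence $\tilde{w}_{n}\tilde{w}_{n}\dots$ is the ray through a vector $Z_{w_{n}}+O(1)$, so it tends to $a$. If points of the closed convex set $\dom f$ tend to $x_{\infty}$, then with each $\alpha$ this set contains the half-line $\alpha+tx$, $t\geq0$. On it $f$ is concave and non-negative, hence non-decreasing.
\end{proof}

Call $z\in\R^{d}\setminus\{0\}$ \emph{free} if $q_{e_{n}}\to(z/|z|)_{\infty}$ for some sequence of letters $e_{n}$.

\begin{lem}\label{lem:h}
\begin{itemize}
\item[(i)] The values of $h$ lie in $\{-\infty\}\cup[0,D]$. We have $h(\alpha,\alpha)=f(\alpha)$ for $\alpha\in\R^{d}$, and $h(a,b)\leq h(a,a)$ for $a,b\in\Rb$.
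\item[(ii)] Let $a,b\in\R^{d}$. Then $h(a,b)\geq0$ if and only if $f(a)\geq0$ and, for each $\epsilon>0$, the set $E(a,b,\epsilon,T)$ is non-empty for arbitrarily large $T$. If $0\leq s<h(a,b)$, then $s+\kappa_{s}(a,b)<f(a)$.
\item[(iii)] If $z$ is free, then $h(\alpha,\alpha+z)=f(\alpha)$ for all $\alpha\in\R^{d}$.
\item[(iv)] We have $H(C)\leq\inf_{a\in C}h(a,a)$, with equality if $C$ is connected.
\end{itemize}
\end{lem}

\begin{proof}
Clearly $h(a,b)\leq f(a)$ for $a,b\in\R^{d}$. Any fixed letter lies in $E(\alpha,\alpha,\epsilon,T)$ for large $T$, so $\kappa_{s}(\alpha,\alpha)=0$ for $s\leq D$ by Lemma \ref{lem:geom}(iii). This gives (i) for finite points. The rest of (i) follows on taking upper limits, since $f$ is upper semi-continuous.

The condition on $E(a,b,\epsilon,T)$ in (ii) gives $\kappa_{0}(a,b)=0$, and its failure gives $\kappa_{s}(a,b)=\infty$ for all $s$. As the $X_{v}$ are bounded, $\kappa_{s}(a,b)$ is non-decreasing in $s$. This proves (ii).

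In (iii) put $T_{n}:=|J_{e_{n}}|/|z|$. Then $T_{n}\to\infty$ and $Z_{e_{n}}/T_{n}\to(0,z)$. Hence $e_{n}\in E(\alpha,\alpha+z,\epsilon,T_{n})$ for large $n$, and Lemma \ref{lem:geom}(iii) gives $\kappa_{s}(\alpha,\alpha+z)=0$ for $s\leq D$.

For the inequality in (iv) take $C_{1}=\{a\}$ and $C_{2}=C$. If $C$ is connected, then $C_{1}\cap C_{2}\neq\emptyset$ for every pair in (\ref{eq:H}), which gives equality.
\end{proof}

\section{Proofs}

We begin with the dimension of the set of orbits which make a given jump infinitely often. For $U\subset\Rb\times\Rb$ let
\[
G(U):=\{\pi(\omega):(q_{\omega|_{n}},q_{\omega|_{n+1}})\in U\text{ for infinitely many }n\},
\]
and let $g(a,b)$ be the infimum of $\HD(G(U))$ over all open neighbourhoods $U$ of $(a,b)$. For $a,b\in\R^{d}$, $\epsilon>0$ and all words $u$ with $I_{u}$ large enough we have
\begin{equation}\label{eq:jump}
|q_{u}-a|<\epsilon,\quad|q_{ue}-b|<\epsilon\quad\Longrightarrow\quad e\in E(a,b,3\epsilon,I_{u}).
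\end{equation}
Indeed, by (\ref{eq:add}), $|I_{u}a+J_{e}-(I_{u}+I_{e})b|\leq\epsilon I_{u}+\epsilon(I_{u}+I_{e}+c_{0})+c_{0}(1+|b|)$.

\begin{prop}\label{prop:upper}
We have $g(a,b)\leq h(a,b)$ for all $a,b\in\Rb$.
\end{prop}

\begin{proof}
\emph{Case 1: $a,b\in\R^{d}$.} Let $s\geq0$ and $s>h(a,b)$. Choose a real $k<\kappa_{s}(a,b)$ with $s+k>f(a)$. For small $\epsilon$, the sum of $\e^{-(s+k)I_{u}}$ over $|q_{u}-a|<\epsilon$ converges, and $\Hc^{s}(Y(a,b,3\epsilon,T))\leq\e^{-kT}$ for large $T$. So the sets $\phi_{u}(Y(a,b,3\epsilon,I_{u}))$ with $|q_{u}-a|<\epsilon$ have summable contents. Let $U:=B(a,\epsilon)\times B(b,\epsilon)$. By (\ref{eq:jump}), each point of $G(U)$ lies in infinitely many of these sets. Hence $\HD(G(U))\leq s$, and $G(U)=\emptyset$ if $s=0$. This settles Case 1.

In the other cases we may assume $g(a,b)\geq0$, which is impossible if $|J|/I$ is bounded. Then there are words $u_{n}$ and letters $e_{n}$ with $I_{u_{n}}\to\infty$, $q_{u_{n}}\to a$ and $q_{u_{n}e_{n}}\to b$. So Lemma \ref{lem:recession} applies to whichever of $a,b$ lie at infinity. We have $g(a,b)\leq\sup f$ by (\ref{eq:supf}). Covering by sets $X_{w}$ also gives $g(a,b)\leq f(a)$ if $a$ is finite, and $g(a,b)\leq f(b)$ if $b$ is finite.

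\emph{Case 2: $a\in\R^{d}$, $b=y_{\infty}$.} Here $|Z_{u_{n}}|=O(I_{u_{n}})=o(|Z_{u_{n}e_{n}}|)$, so $y$ is free. Lemma \ref{lem:h}(iii), applied to the pairs $(a,a+ty)$ with $t\to\infty$, gives $h(a,b)\geq f(a)\geq g(a,b)$.

\emph{Case 3: $a=x_{\infty}$, $b=y_{\infty}$.} It suffices to show $h(a,b)\geq f(\alpha)$ for each $\alpha\in\R^{d}$. If $x=y$, use the pairs $(\alpha+tx,\alpha+tx)$. Otherwise divide $Z_{u_{n}}$ and $Z_{u_{n}e_{n}}$ by $|Z_{u_{n}}|+|Z_{u_{n}e_{n}}|$. Along a subsequence the results tend to $(0,\nu x)$ and $(0,\mu y)$, where $\mu,\nu\geq0$ and $\mu+\nu=1$. Then $z:=\mu y-\nu x$ is non-zero and free. Let $\alpha_{t}$ be $\alpha+t\nu x$ if $\mu\nu>0$, let it be $\alpha+\sqrt{t}\,x$ if $\nu=0$, and let it be $\alpha+tx+\sqrt{t}\,y$ if $\mu=0$. Then $(\alpha_{t},\alpha_{t}+tz)\to(a,b)$ as $t\to\infty$, and $h(\alpha_{t},\alpha_{t}+tz)=f(\alpha_{t})\geq f(\alpha)$.

\emph{Case 4: $a=x_{\infty}$, $b\in\R^{d}$.} If $-x$ is free, then $h(b+tx,b)=f(b+tx)\geq f(b)$ for $t>0$, and we are done. Suppose it is not. Then there are $R$ and a neighbourhood $U_{0}$ of $(a,b)$ such that $|J_{u}|\leq RI_{ue}$ whenever $(q_{u},q_{ue})\in U_{0}$ and $I_{u}\geq R$. Otherwise we could choose $u_{n},e_{n}$ above with $I_{u_{n}e_{n}}=o(|J_{u_{n}}|)$, and then $Z_{e_{n}}/|J_{u_{n}}|\to(0,-x)$.

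Let $\Delta:=\{b-tx:0\leq t\leq R\}$. As $(q_{u},q_{ue})\to(a,b)$ and $I_{u}\to\infty$, we have $I_{u}/I_{ue}\leq R/|q_{u}|\to0$ and $q_{e}=q_{ue}-J_{u}/I_{ue}+o(1)$. So for every $\delta>0$ there is a neighbourhood $U_{\delta}$ of $(a,b)$ such that
\begin{equation}\label{eq:case4}
I_{u}\leq\delta I_{e}\quad\text{and}\quad\operatorname{dist}(q_{e},\Delta)<\delta
\end{equation}
whenever $(q_{u},q_{ue})\in U_{\delta}$ and $I_{u}$ is large.

Let $s=0$ or $0<s<g(a,b)$. Write $Y_{\ell}(z,\epsilon)$ for the union of the $X_{e}$ with $\ell\leq I_{e}<\ell+1$ and $|q_{e}-z|<\epsilon$. We claim that there is $z\in\Delta$ such that, for every $\epsilon>0$,
\begin{equation}\label{eq:claim}
\Hc^{s}(Y_{\ell}(z,\epsilon))\geq\e^{-\epsilon\ell}\quad\text{for infinitely many }\ell\in\N.
\end{equation}
If not, compactness of $\Delta$ gives $k,\delta>0$ such that the union $Y_{\ell}$ of the $X_{e}$ with $\ell\leq I_{e}<\ell+1$ and $\operatorname{dist}(q_{e},\Delta)<\delta$ has content at most $\e^{-k\ell}$ for large $\ell$. We may assume $(D+1)\delta<k$. By Lemma \ref{lem:geom}(ii), the sets $\phi_{u}(Y_{\ell})$ with $\ell\in\N$ and $I_{u}\leq\delta(\ell+1)$ have summable contents. By (\ref{eq:case4}), each point of $G(U_{\delta})$ lies in infinitely many of them. The Borel--Cantelli lemma now contradicts the choice of $s$, and the claim follows.

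Let $\alpha\in\R^{d}$ and $0<r<1$. For large $\ell$ and $T:=r\ell/(1-r)$ we have
\[
Y_{\ell}(z,\epsilon)\subset Y(\alpha,r\alpha+(1-r)z,2\epsilon,T).
\]
So (\ref{eq:claim}) gives $\kappa_{s}(\alpha,r\alpha+(1-r)z)=0$, and $h(\alpha,r\alpha+(1-r)z)\geq s$ if $f(\alpha)\geq s$. Write $z=b-tx$, choose $\alpha_{0}$ with $f(\alpha_{0})\geq s$, and take $\alpha=\alpha_{0}+nx$ and $r=t/n+1/n^{2}$. Then $f(\alpha)\geq s$, and $(\alpha,r\alpha+(1-r)z)\to(a,b)$ as $n\to\infty$. Hence $h(a,b)\geq s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:values}}

\subsubsection{Proof of `$\F_{C}(v)\neq\emptyset\Rightarrow H(C)\geq0$'}

We prove the stronger statement
\begin{equation}\label{eq:upper}
\HD(\F_{\CC}(v))\leq\sup_{C\in\CC}H(C).
\end{equation}
Let $s$ be a real number larger than the right-hand side. By Proposition \ref{prop:upper}, the set $\{h<s\}$ is covered by countably many open sets $U_{j}$ with $\HD(G(U_{j}))<s$. Let $\A(\omega)=C\in\CC$, and choose $C_{1},C_{2}$ as in (\ref{eq:H}) with $h<s$ on $C_{1}\times C_{2}$.

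Let $\epsilon>0$. For large $n$ the point $q_{\omega|_{n}}$ is $\epsilon$-close to $C_{1}$ or to $C_{2}$, and each alternative occurs infinitely often. Take a large time at which it is $\epsilon$-close to $C_{1}$, and the first later time $n+1$ at which it is $\epsilon$-close to $C_{2}$. Then $q_{\omega|_{n}}$ is $\epsilon$-close to $C_{1}$. So the pairs $(q_{\omega|_{n}},q_{\omega|_{n+1}})$ accumulate at a point of $C_{1}\times C_{2}$, and $\pi(\omega)\in\bigcup_{j}G(U_{j})$. This proves (\ref{eq:upper}).

\subsubsection{Proof of `$H(C)\geq0\Rightarrow\F_{C}(v)\neq\emptyset$'}

An \emph{itinerary for $C$} is a sequence of pairs $(a_{k},b_{k})\in\R^{d}\times\R^{d}$, $k\geq1$, such that $h(a_{k},b_{k})\geq0$, $\angle(b_{k},a_{k+1})\to0$, and $C$ is the set of accumulation points of $(a_{k})$ in $\Rb$.

\begin{lem}\label{lem:itinerary}
Let $s<H(C)$ be real and $\Gamma:=\{(a,b)\in C\times C:h(a,b)>s\}$. There is an itinerary for $C$ with $h(a_{k},b_{k})>s$ for all $k$. It can be chosen to contain as a subsequence any given sequence in $\R^{d}\times\R^{d}$ on which $h>s$ and which converges to a point of $\Gamma$.
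\end{lem}

\begin{proof}
By Lemma \ref{lem:h}(iv), $\Gamma$ contains the diagonal of $C\times C$. An $\epsilon$-chain from $a$ to $z$ is a finite sequence $(a_{1},b_{1}),\dots,(a_{m},b_{m})$ in $\Gamma$ with $a_{1}=a$, $b_{m}=z$ and $\angle(b_{j},a_{j+1})<\epsilon$. Fix $a\in C$ and let $C_{1}\ni a$ be the set of endpoints of $\epsilon$-chains from $a$. By appending diagonal pairs we see that $C_{1}$ contains every point of $C$ at distance less than $\epsilon$ from it. So $C_{1}$ is open and closed in $C$. No pair in $\Gamma$ leads from $C_{1}$ to $C\setminus C_{1}$, so $s<H(C)$ forces $C_{1}=C$.

Now list a sequence of diagonal pairs accumulating at every point of the diagonal of $C\times C$, and insert the given limit pair, if any, at every other place. Between the $j$-th pair and the next insert a $(1/j)$-chain joining them. Replace the inserted copies of the limit pair by the terms of the given sequence. Finally, if the $k$-th pair still has an entry at infinity, replace it by a finite pair within $1/k$ of it at which $h>s$. This is possible by the definition of $h$ at infinity.
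\end{proof}

All our lower bounds use the following construction. Fix an itinerary for $C$ and numbers $\eta_{k}\in(0,1/8)$ tending to $0$. For every $k$ fix $(B_{k},\ell_{k})$ as in Lemma \ref{lem:blocks} for $a_{k}$ and $\eta_{k}$, with $\e^{\eta_{k}\ell_{k}}\geq c_{1}$. Fix a word $w_{0}$ with initial vertex $v$ such that $w_{0}e_{0}$ is admissible. At stage $k\geq1$ we choose a number $T_{k}$, then $m=\lfloor T_{k}/\ell_{k}\rfloor$ words $u_{1},\dots,u_{m}\in B_{k}$, and then a letter $e_{k}\in E(a_{k},b_{k},\eta_{k},T_{k})$. We put
\[
y_{k}:=w_{k-1}u_{1}\dots u_{m},\qquad w_{k}:=y_{k}\tilde{e}_{k}.
\]
Let $\omega$ be the sequence having all the words $w_{k}$ as prefixes.

\begin{lem}\label{lem:construction}
Suppose that each $T_{k}$ exceeds a certain threshold, which depends only on $k$, $w_{k-1}$ and the data fixed in advance. Then, whatever the other choices, we have $\A(\omega)=C$ and
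\begin{equation}\label{eq:y}
|Z_{y_{k}}-T_{k}(1,a_{k})|\leq2\eta_{k}T_{k}.
\end{equation}
\end{lem}

\begin{proof}
Put $P_{j}:=Z_{w_{k-1}}+j\ell_{k}(1,a_{k})$. By (\ref{eq:block}),
\[
|Z_{w_{k-1}u_{1}\dots u_{j}}-P_{j}|\leq j\eta_{k}\ell_{k}\qquad(0\leq j\leq m).
\]
This gives (\ref{eq:y}) for large $T_{k}$. Write $w_{k}=y_{k}\xi e_{k}\xi'$, and let $x$ be a prefix of $w_{k}$ extending $w_{k-1}$.

Suppose first that $y_{k}\xi e_{k}$ is a prefix of $x$. Then $|Z_{x}-Z_{y_{k}}-Z_{e_{k}}|\leq c$. By (\ref{eq:y}) and the choice of $e_{k}$ we get, for large $T_{k}$,
\[
|Z_{x}-(T_{k}+I_{e_{k}})(1,b_{k})|\leq4\eta_{k}(T_{k}+I_{e_{k}}).
\]
Thus $\angle(q_{x},b_{k})\leq\arcsin4\eta_{k}$, and $I_{w_{k}}\geq T_{k}/2$.

Otherwise $x=w_{k-1}u_{1}\dots u_{j}z$, where $z$ is a prefix of a word in $B_{k}\cup W$. Hence $|Z_{x}-P_{j}|\leq j\eta_{k}\ell_{k}+R_{k}$, where $R_{k}$ depends only on $B_{k}$. For $k\geq2$ we require $T_{k-1}\geq2R_{k}/\eta_{k}$. Then $|Z_{x}-P_{j}|\leq\eta_{k}(j\ell_{k}+I_{w_{k-1}})\leq\eta_{k}|P_{j}|$. Adding a positive multiple of $(1,a_{k})$ to a vector does not increase its angle with $(1,a_{k})$. Therefore
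\begin{align*}
\angle(q_{x},a_{k})&\leq\arcsin\eta_{k}+\angle(q_{w_{k-1}},a_{k})\\
&\leq\arcsin\eta_{k}+\arcsin4\eta_{k-1}+\angle(b_{k-1},a_{k}).
\end{align*}
So every quotient met at stage $k$ is within $o(1)$ of $a_{k}$ or of $b_{k}$, and both alternatives occur. The sequences $(a_{k})$ and $(b_{k})$ both have accumulation set $C$, so $\A(\omega)=C$.
\end{proof}

If $H(C)\geq0$, Lemma \ref{lem:itinerary} with $s=-1$ provides an itinerary. By Lemma \ref{lem:h}(ii), a letter $e_{k}$ is available for arbitrarily large $T_{k}$. So $\F_{C}(v)\neq\emptyset$ by Lemma \ref{lem:construction}. The statements about $K$ follow from $H(\{\alpha\})=f(\alpha)$ and Proposition \ref{prop:legendre}. \qed

\subsection{Proof of Theorem \ref{thm:HD}}

The upper bound is (\ref{eq:upper}), and connected sets are dealt with in Lemma \ref{lem:h}. By Theorem \ref{thm:values} it remains to show that $\HD(\F_{C}(v))\geq s$ whenever $0<s<H(C)$.

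Take an itinerary with $h(a_{k},b_{k})>s$. By Lemma \ref{lem:h}(ii) we can choose the $\eta_{k}$ so small that
\[
\gamma_{k}:=f(a_{k})-s-(D+2)\eta_{k}>\kappa_{s}(a_{k},b_{k})+\eta_{k}.
\]
Fix $B_{k}$, $\ell_{k}$ and $w_{0}$ as above, and suppose that $\HD(\F_{C}(v))<s$. Then $\F_{C}(v)$ is covered by sets $S_{i}$ with $\diam S_{i}\leq\rho_{i}$, where $\rho_{i}>0$ and $\sum\rho_{i}^{s}$ is as small as we wish. Define
\[
\Psi(w):=\e^{sI_{w}}\sum_{i:\,S_{i}\cap X_{w}\neq\emptyset}\rho_{i}^{s}.
\]
We shall carry out the construction in such a way that
\begin{equation}\label{eq:invariant}
\Psi(w_{k-1})\leq\e^{-2s\ell_{k}}\qquad\text{for all }k\geq1.
\end{equation}
This gives a contradiction: the point $\pi(\omega)\in\F_{C}(v)$ lies in some $S_{i}$, so $\Psi(w_{k})\geq\e^{sI_{w_{k}}}\rho_{i}^{s}\to\infty$.

For $k=1$, (\ref{eq:invariant}) holds by the choice of the cover. Assume it for some $k$, and drop the index $k$ from $a,b,\eta,\gamma,\ell,B,T,y$. The lower limit in the definition of $\kappa_{s}(a,b)$ does not decrease as $\epsilon$ decreases. So there are arbitrarily large $T$ with
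\begin{equation}\label{eq:content}
\Hc^{s}(Y(a,b,\eta,T))\geq\e^{-(\kappa_{s}(a,b)+\eta)T}.
\end{equation}
We take such a $T$, beyond the threshold of Lemma \ref{lem:construction}.

\subsubsection{Choice of the blocks}

Suppose that $we_{0}$ is admissible and $\Psi(w)\leq\e^{-2s\ell}$. Each $S_{i}$ meeting $X_{w}$ then has $\rho_{i}\leq\e^{-I_{w}-2\ell}\leq\e^{-I_{wu}}$ for all $u\in B$. By Lemma \ref{lem:geom}(i) it meets at most $c_{1}$ of the sets $X_{wu}$. Hence
\[
\frac{1}{\card B}\sum_{u\in B}\Psi(wu)\leq c_{1}\e^{s(1+\eta)\ell-(f(a)-\eta)\ell}\,\Psi(w)\leq\e^{-\gamma\ell}\Psi(w),
\]
where we used $c_{1}\leq\e^{\eta\ell}$ and $s\leq D$. So $\Psi(wu)\leq\e^{-\gamma\ell}\Psi(w)$ for some $u\in B$. Since $\gamma>0$, this step can be repeated. Starting from $w_{k-1}$ we obtain $u_{1},\dots,u_{m}$ with
\begin{equation}\label{eq:decay}
\Psi(y)\leq\e^{-\gamma(T-\ell)}.
\end{equation}

\subsubsection{Choice of the letter}

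Put $\lambda:=\e^{-2s\ell_{k+1}}\leq1$, and suppose that $\Psi(y\tilde{e})>\lambda$ for every $e\in E(a,b,\eta,T)$. For $\xi\in W$ let $F_{\xi}$ consist of those of these letters whose chosen extension is $\tilde{e}=\xi e\xi'$ for some $\xi'$. For $e\in F_{\xi}$ put $r_{e}:=\exp(-I_{y\tilde{e}})$. The set $X_{y\xi e}$ contains $X_{y\tilde{e}}$ and has diameter at most $cr_{e}$.

If $X_{y\tilde{e}}$ meets some $S_{i}$ with $\rho_{i}>r_{e}$, then $X_{y\xi e}$ lies in the $c\rho_{i}$-neighbourhood of $S_{i}$. For each of the remaining letters $e\in F_{\xi}$ we use
\[
r_{e}^{s}<\lambda^{-1}\sum_{i:\,S_{i}\cap X_{y\tilde{e}}\neq\emptyset}\rho_{i}^{s}.
\]
Here all terms have $\rho_{i}\leq r_{e}$, and the words $y\tilde{e}$, $e\in F_{\xi}$, are pairwise incomparable. By Lemma \ref{lem:geom}(i), each index $i$ occurs for at most $c_{1}$ of these letters. Cover the sets $X_{y\xi e}$ of the first kind by the neighbourhoods, and those of the second kind by themselves. This gives
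\[
\Hc^{s}\Bigl(\bigcup_{e\in F_{\xi}}X_{y\xi e}\Bigr)\leq\frac{c}{\lambda}\sum_{i:\,S_{i}\cap X_{y}\neq\emptyset}\rho_{i}^{s}=\frac{c}{\lambda}\,\e^{-sI_{y}}\Psi(y).
\]
By (\ref{eq:bilip}), $\phi_{y\xi}^{-1}$ has Lipschitz constant at most $c\,\e^{I_{y}}$. Applying it, summing over $\xi$ and using (\ref{eq:decay}), we get
\[
\Hc^{s}(Y(a,b,\eta,T))\leq c\lambda^{-1}\Psi(y)\leq c\lambda^{-1}\e^{-\gamma(T-\ell)}.
\]
The numbers $c$, $\lambda$ and $\ell$ do not depend on $T$, and $\gamma>\kappa_{s}(a,b)+\eta$. So this contradicts (\ref{eq:content}) if $T$ was taken large enough. Hence some $e_{k}\in E(a,b,\eta,T)$ has $\Psi(y\tilde{e}_{k})\leq\lambda$, which is (\ref{eq:invariant}) for $k+1$. \qed

\subsection{Proof of Theorem \ref{thm:PD}}

We use the fact that $\PD(Y)$ is the infimum of $\sup_{j}\BD(Y_{j})$ over all countable covers of $Y$ by bounded sets $Y_{j}$ \cite[Chapter 5]{Ma}. By Lemma \ref{lem:h}(iv), every attained subset of $\R^{d}$ lies in $K$.

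\subsubsection{Proof of the upper bound}

Let $s>0$ exceed $p(a,b)$ for all $C\in\CC$ and $a,b\in C$, and let $\eta>0$. The set $\{(a,b)\in K\times K:p(a,b)<s\}$ is covered by countably many sets $U_{j}=B(a_{j},\epsilon_{j})\times B(b_{j},\epsilon_{j})$ with the following two properties. First,
\[
\Sigma_{j}:=\sum_{|q_{u}-a_{j}|<\epsilon_{j}}\e^{-(f(a_{j})+\eta)I_{u}}<\infty.
\]
Secondly, there is $T_{j}$ such that (\ref{eq:jump}) holds for $a_{j},b_{j},\epsilon_{j}$ when $I_{u}\geq T_{j}$, and
\[
N(a_{j},b_{j},3\epsilon_{j},T,\tau)\leq\e^{s(T+\tau)-Tf(a_{j})}\qquad(T\geq T_{j},\ \tau\geq0).
\]
Let $\A(\omega)=C\in\CC$. As $C\times C$ is compact, there are $m$ and a prefix $w$ of $\omega$ such that $I_{\omega|_{n}}\geq\max_{j\leq m}T_{j}$ and $(q_{\omega|_{n}},q_{\omega|_{n+1}})\in U_{1}\cup\dots\cup U_{m}$ for all $n\geq|w|$. There are countably many pairs $(m,w)$. Fix one, and let $Y$ be the set of the corresponding points $\pi(\omega)$.

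Given $R>I_{w}$ and such an $\omega$, let $n\geq|w|$ be least with $I_{\omega|_{n+1}}>R$. Put $u:=\omega|_{n}$ and $e:=\omega_{n+1}$. Then $I_{u}\leq R$, and $\pi(\omega)$ is within $c\,\e^{-R}$ of $\phi_{u}(x_{e})$. For some $j\leq m$ we have $|q_{u}-a_{j}|<\epsilon_{j}$ and $e\in E(a_{j},b_{j},3\epsilon_{j},I_{u})$. So the number of sets of diameter at most $c\,\e^{-R}$ needed to cover $Y$ is at most
\[
\sum_{j\leq m}\ \sum_{\substack{|q_{u}-a_{j}|<\epsilon_{j}\\T_{j}\leq I_{u}\leq R}}N(a_{j},b_{j},3\epsilon_{j},I_{u},R-I_{u})\leq\e^{(s+\eta)R}\sum_{j\leq m}\Sigma_{j}.
\]
Thus $\BD(Y)\leq s+\eta$, and the upper bound follows.

\subsubsection{Proof of the lower bounds}

We first prove the following claim.

\emph{If an itinerary for $C$ has $(a_{k},b_{k})\in K\times K$ and $p(a_{k},b_{k})>s'$ for infinitely many $k$, then $\PD(\F_{C}(v))\geq s'$.}

Suppose not. Since $\F_{C}(v)\neq\emptyset$, there are $0<s<s'$ and sets $Y_{j}$ covering $\F_{C}(v)$ with $\BD(Y_{j})<s$. We run the construction with $(2+3s)\eta_{k}<s'-s$. At the $j$-th of the stages $k$ in the claim we shall arrange that $X_{w_{k}}\cap Y_{j}=\emptyset$; at the other stages we make any allowed choice. Then $\pi(\omega)\in\F_{C}(v)$ lies in no $Y_{j}$, a contradiction.

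Consider the $j$-th such stage and drop the index $k$. For arbitrarily large $T$ there is $\tau\geq0$ such that $N:=N(a,b,\eta,T,\tau)$ satisfies $\e^{Tf(a)}N\geq\e^{s'(T+\tau)}$. Put $\rho:=\e^{-(1+3\eta)T-\tau}$. If $T$ is large, $Y_{j}$ is covered by at most $\rho^{-s}$ sets of diameter at most $\rho$. Moreover there are at least $\e^{(f(a)-2\eta)T}$ possible words $y=w_{k-1}u_{1}\dots u_{m}$. They have equal length, and $I_{y}\leq(1+2\eta)T$ by (\ref{eq:y}). By Lemma \ref{lem:geom}(i), we can choose $y$ so that the number $n$ of covering sets which meet $X_{y}$ satisfies
\[
n\leq c_{1}\rho^{-s}\e^{-(f(a)-2\eta)T}.
\]
Suppose that $X_{y\tilde{e}}$ meets $Y_{j}$ for every $e\in E(a,b,\eta,T)$. Fix one of the $n$ covering sets $S$ and a word $\xi\in W$, and consider the letters $e$ for which $y\xi e$ is admissible and $X_{y\xi e}$ meets $S$. At most $c_{1}$ of them have $\exp(-I_{y\xi e})\geq\rho$. For the others, $\phi_{y\xi}(x_{e})$ is within $c\rho$ of $S$. By (\ref{eq:bilip}), their points $x_{e}$ form a set of diameter at most $c\rho\,\e^{I_{y}}\leq c\,\e^{-\eta T-\tau}$, which is at most $\e^{-\tau}$ for large $T$. Hence $N\leq cn$, and
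\[
\e^{s'(T+\tau)}\leq\e^{Tf(a)}N\leq c\,\e^{2\eta T}\rho^{-s}=c\,\e^{s(T+\tau)+(2+3s)\eta T}.
\]
This is false for large $T$. So a suitable letter $e_{k}$ exists, and the claim is proved.

Now let $C\in\CC$ and $a,b\in C$ with $p(a,b)>-\infty$. Then $h(a,b)\geq0$ by Lemma \ref{lem:h}(ii). By Lemma \ref{lem:itinerary}, some itinerary for $C$ contains $(a,b)$ infinitely often. So $\PD(\F_{C}(v))\geq p(a,b)$.

Next let $C$ be attained and $x_{\infty}\in C$. Then $h(x_{\infty},x_{\infty})\geq0$, so $x_{\infty}$ lies in the closure of $K$. Let $\alpha\in K$. By Lemmas \ref{lem:recession} and \ref{lem:itinerary}, some itinerary for $C$ contains all the pairs $(\alpha+nx,\alpha+nx)$, $n\in\N$. Taking $\tau=0$ in the definition of $p$ shows that $p\geq f(\alpha+nx)\geq f(\alpha)$ at these pairs. The claim and (\ref{eq:supf}) give $\PD(\F_{C}(v))\geq\sup f\geq\HD(\Lambda)$.

\subsubsection{Proof of (\ref{eq:PDlevel})}

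Let $\delta$ be the limit in (\ref{eq:PDlevel}). We must show that $p(\alpha,\alpha)=\max\{f(\alpha),\delta\}$. For large $T$ the set $E(\alpha,\alpha,\epsilon,T)$ is non-empty, and it always contains the letters with $|q_{e}-\alpha|<\epsilon$. Taking $\tau=0$ and $\tau\to\infty$ gives $p(\alpha,\alpha)\geq\max\{f(\alpha),\delta\}$.

Conversely let $s>\max\{f(\alpha),\delta\}$, and choose $\epsilon_{0}$ with $\BD\{x_{e}:|q_{e}-\alpha|<\epsilon_{0}\}<s$. Let $\epsilon\leq\epsilon_{0}/2$. A letter in $E(\alpha,\alpha,\epsilon,T)$ with $|q_{e}-\alpha|\geq\epsilon_{0}$ satisfies $\epsilon_{0}I_{e}<\epsilon(T+I_{e})$, so $I_{e}\leq2\epsilon T/\epsilon_{0}$. By Lemma \ref{lem:geom}(ii),
\[
\log N(\alpha,\alpha,\epsilon,T,\tau)\leq s\tau+2(D+1)\epsilon T/\epsilon_{0}+O(1)
\]
uniformly in $T$ and $\tau$. Hence $p(\alpha,\alpha)\leq s$. \qed

\subsection{Proof of Theorem \ref{thm:bounded}}

(i) The quotients are bounded, so the closed set $K$ is compact and contains every attained set. By Lemma \ref{lem:geom}(ii) we have $I_{e}\to\infty$, and hence $q_{e}\to0$, as $e$ runs through $E$. Lemma \ref{lem:recession} gives $0\in K$ and $K\subset\overline{L}$. Let $\mu$ be an invariant probability measure. If $\int I\,d\mu=\infty$, its quotient is $0\in K$. Otherwise the Birkhoff limits $I^{*}$ and $J^{*}$ satisfy $J^{*}/I^{*}\in K$ almost everywhere. The quotient of $\mu$ is the mean of $J^{*}/I^{*}$ with respect to the probability measure $I^{*}d\mu/\int I\,d\mu$, so it lies in the compact convex set $K$. Thus $K=\overline{L}$.

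(ii) Put $r_{e}:=T/(T+I_{e})$. As $J$ is bounded, for large $T$ we have
\begin{equation}\label{eq:sandwich}
\{e:|r_{e}a-b|<\epsilon/2\}\subset E(a,b,\epsilon,T)\subset\{e:|r_{e}a-b|<2\epsilon\}.
\end{equation}
So $h(a,b)=-\infty$ unless $b\in[0,a]$. Let $a\neq0$ and $b=ra$ with $0\leq r<1$. By subadditivity of the content and summation of a geometric series, $\kappa(s)$ is unchanged if the condition $I_{e}\geq\ell$ in its definition is replaced by $\ell\leq I_{e}<\ell+1$.

Let $\epsilon$ be small and $T$ large, and put $r':=r+\epsilon/(4|a|)$ and $r'':=r+2\epsilon/|a|$. By (\ref{eq:sandwich}), the set $E(a,b,\epsilon,T)$ contains all letters with $0\leq I_{e}-T(1-r')/r'<1$, and all its letters have $I_{e}\geq T(1-r'')/r''$. Hence
\[
\frac{1-r''}{r''}\,\kappa(s)\leq\liminf_{T\to\infty}-\frac{1}{T}\log\Hc^{s}(Y(a,b,\epsilon,T))\leq\frac{1-r'}{r'}\,\kappa(s).
\]
Let $\epsilon\to0$. For $r>0$ we get $\kappa_{s}(a,ra)=\kappa(s)(1-r)/r$. For $r=0$ we get $\kappa_{s}(a,0)=0$ if $\kappa(s)=0$, and $\kappa_{s}(a,0)=\infty$ otherwise. This proves (ii).

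(iii) Since $\kappa(0)=0$, part (ii) shows for $a,b\in K$ that $h(a,b)\geq0$ if and only if $b\in[0,a]$. The criterion now follows from Theorem \ref{thm:values}. Let $d=1$, and suppose that $z\notin C$ lies between two points of $C$. By symmetry we may assume $z\geq0$. Then $C_{1}:=C\cap(-\infty,z)$ and $C_{2}:=C\cap(z,\infty)$ violate the criterion.

(iv) This follows from (\ref{eq:PDlevel}), since $q_{e}\to0$. \qed

\begin{rem}
In \cite{KU} the hypothesis $0\in M$ is also used to prove $L=K$. For this conclusion it cannot be dropped. Take the continued fraction system, and let $J(\omega)=(1,0)$ if $\omega_{1}=1$ and $J(\omega)=(0,1)$ otherwise. The two components are cohomologically independent. If the quotient of an invariant measure $\mu$ lies on the first coordinate axis, then either $\int I\,d\mu=\infty$ or $\mu$ is the point mass at $111\dots$. So $L$ meets this axis in exactly two points, whereas the convex set $K$ contains the segment between them.
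\end{rem}

\begin{thebibliography}{99}

\bibitem{BOS} I.~S. Baek, L. Olsen and N. Snigireva, Divergence points of self-similar measures and packing dimension, \emph{Adv. Math.} 214 (2007), 267--287.

\bibitem{BS} J. Barral and S. Seuret, Heterogeneous ubiquitous systems in $\R^{d}$ and Hausdorff dimension, \emph{Bull. Braz. Math. Soc.} 38 (2007), 467--515.

\bibitem{BSS} L. Barreira, B. Saussol and J. Schmeling, Higher-dimensional multifractal analysis, \emph{J. Math. Pures Appl.} 81 (2002), 67--91.

\bibitem{FJLR} A.-H. Fan, T. Jordan, L. Liao and M. Rams, Multifractal analysis for expanding interval maps with infinitely many branches, \emph{Trans. Amer. Math. Soc.} 367 (2015), 1847--1870.

\bibitem{FSU} L. Fishman, D. Simmons and M. Urba\'nski, Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces, \emph{Mem. Amer. Math. Soc.} 254 (2018).

\bibitem{IJ} G. Iommi and T. Jordan, Multifractal analysis for quotients of Birkhoff sums for countable Markov maps, \emph{Int. Math. Res. Not.} (2015), 460--498.

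\bibitem{JK} J. Jaerisch and M. Kesseb\"ohmer, Regularity of multifractal spectra of conformal iterated function systems, \emph{Trans. Amer. Math. Soc.} 363 (2011), 313--330.

\bibitem{JT} J. Jaerisch and H. Takahasi, Mixed multifractal spectra of Birkhoff averages for non-uniformly expanding one-dimensional Markov maps with countably many branches, \emph{Adv. Math.} 385 (2021), 107778.

\bibitem{KU} M. Kesseb\"ohmer and M. Urba\'nski, Higher-dimensional multifractal value sets for conformal infinite graph directed Markov systems, \emph{Nonlinearity} 20 (2007), 1969--1985; arXiv:math/0701541.

\bibitem{KR} H. Koivusalo and M. Rams, Mass transference principle: from balls to arbitrary shapes, \emph{Int. Math. Res. Not.} (2021), 6315--6330.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MU99} R.~D. Mauldin and M. Urba\'nski, Conformal iterated function systems with applications to the geometry of continued fractions, \emph{Trans. Amer. Math. Soc.} 351 (1999), 4995--5025.

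\bibitem{MU} R.~D. Mauldin and M. Urba\'nski, \emph{Graph Directed Markov Systems: Geometry and Dynamics of Limit Sets}, Cambridge Tracts in Mathematics 148, Cambridge University Press, 2003.

\bibitem{Ol03} L. Olsen, Multifractal analysis of divergence points of deformed measure theoretical Birkhoff averages, \emph{J. Math. Pures Appl.} 82 (2003), 1591--1649.

\bibitem{Ol08} L. Olsen, Multifractal analysis of divergence points of deformed measure theoretical Birkhoff averages. IV: Divergence points and packing dimension, \emph{Bull. Sci. Math.} 132 (2008), 650--678.

\bibitem{OW} L. Olsen and S. Winter, Normal and non-normal points of self-similar sets and divergence points of self-similar measures, \emph{J. London Math. Soc.} (2) 67 (2003), 103--122.

\bibitem{Ro} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
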